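\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\tH}{\widehat{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ctensor}{\mathbin{\widehat{\otimes}}}
\newcommand{\dlog}{d\log}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\length}{length}

\title[$F$-pure isolated quotient singularities]{On Rigidity and Finiteness of $F$-pure isolated quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

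\begin{document}

\begin{abstract}
A quotient singularity over $\mathbb{C}$ is determined by a linear representation and has no moduli. In positive characteristic, wild actions cannot be linearized in general. We prove that $F$-purity restores rigidity in every dimension. Apart from the linearly reductive ones, there are only finitely many $F$-pure isolated quotient singularities of a given dimension. They lift to the Witt vectors, and in dimension at least three they are rigid up to inseparable base change. The underlying action is the product of an action on a formal torus and an infinitesimally rigid action. This gives a complete classification in characteristics $2$ and $3$ and in all odd dimensions.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $p>0$, with ring of Witt vectors $W$. We write $S=k[[x_1,\dots,x_n]]$ and denote its maximal ideal by $\m$.

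\begin{defn}[\cite{LMM1}, \cite{LMM2}]
An \textit{isolated quotient singularity} of dimension $n\ge2$ is a scheme $X=\Spec S^{\cG}$, where $\cG$ is a finite group scheme that fixes the closed point of $\Spec S$ and acts freely on its complement.
\end{defn}

Over $\mathbb{C}$ such an action is linearizable by Cartan's lemma, so $X$ is given by discrete data. For $n=2$ one obtains the log terminal singularities. These are \textit{taut}, that is, determined by their weighted dual graphs \cite{Lau}. For $n\ge3$, Schlessinger \cite{Sch} proved that $X$ is rigid.

In characteristic $p$ this picture is known to survive for $F$-regular singularities. Tanaka \cite{Tan} deduced from Hara's classification \cite{Har} that $F$-regular surface singularities are taut. Liedtke, Martin and Matsumoto \cite{LMM1} identified them with the quotients by linearly reductive group schemes. They also proved that isolated quotients by such group schemes are linearizable and liftable in all dimensions, and rigid for $n\ge3$.

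If $\cG$ is not linearly reductive, the action is never linearizable \cite{LMM1}. Already the group of order two produces infinitely many surface singularities, whose equations contain arbitrary power series \cite{Art1}. Lorenzini and Schr\"oer \cite{LS} constructed similar families for all $p$ and $n$. On the other hand, Tanaka \cite[Theorem 5.1]{Tan} read off from Artin's tables \cite{Art2} that two $F$-pure rational double points with the same graph are isomorphic. This raises the question whether $F$-purity alone removes the moduli created by wild ramification. For isolated quotient singularities we show that it does, in every dimension.

\begin{thm}\label{main}
Let $n\ge2$. Up to isomorphism, there are only finitely many $n$-dimensional isolated quotient singularities over $k$ that are $F$-pure and not $F$-regular. There are none if $p>n2^n+1$. Each of them, $X=\Spec S^{\cG}$, has the following properties.
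\begin{enumerate}
\item $\cG$ is a constant group of order bounded in terms of $n$. Its Sylow $p$-subgroups are cyclic or generalized quaternion, of some order $q>1$.
\item $X$ is defined over $\Fbar$ and lifts to $W$.
\item If $n\ge3$, every flat deformation of $X$ over $k[[t]]$ becomes trivial over $k[[t^{1/q}]]$.
\end{enumerate}
\end{thm}

The group is not fixed in this statement. The proof rests on a substitute for Cartan's lemma, in which the multiplicative group takes the place of the additive group. For an automorphism $\sigma$ of $S$, let $I_\sigma=(\sigma x_i-x_i)_i$ be the ideal of its fixed scheme. Let $\Theta$ be the module of $k$-derivations of $S$.

\begin{defn}
Let $G$ be a finite group of order divisible by $p$ that acts on the $k$-algebra $S$. We allow $n=0$ and do not require faithfulness.
\begin{enumerate}
\item The action has an \textit{isolated wild point} if $I_\sigma$ contains a power of $\m$ for every $\sigma\in G$ of order $p$.
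\item It is \textit{ordinary} if it has an isolated wild point and commutes with a Frobenius splitting of $S$.
\item It is \textit{rigid} if it is ordinary and $\Theta$ is a projective $kG$-module.
\end{enumerate}
\end{defn}

A rigid action has $H^1(G,\Theta)=H^2(G,\Theta)=0$, so it has no infinitesimal deformations and no obstructions. For a $\Z_pG$-lattice $L$, let $k[[L]]$ be the completed group algebra. It is the coordinate ring of the formal torus with character group $L$.

\begin{thm}\label{structure}
An action of $G$ on $S$ is ordinary if and only if there is an equivariant isomorphism
\[S\cong k[[L]]\ctensor S',\]
where $L$ is a $\Z_pG$-lattice with $L^\sigma=0$ for all $\sigma$ of order $p$, and $S'$ is a power series ring with a rigid action. The lattice $L$ is unique up to isomorphism. If $p\le3$, then $S'=k$. If $n$ is odd, then $p=2$.
\end{thm}

\begin{cor}\label{classification}
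Assume that $p\le3$ or that $n$ is odd. The singularities of Theorem \ref{main} correspond bijectively to the conjugacy classes of finite subgroups $G\subset\GL_n(\Z_p)$ of order divisible by $p$ in which only the identity has the eigenvalue $1$. The singularity attached to $G$ is $\widehat{\mathbb{G}}_m^n/G$.
\end{cor}

For $G=\{\pm1\}$ and $p=2$ these are the singularities of ordinary Kummer varieties; compare \cite{Schi}. For every $p\ge5$ nontrivial rigid factors occur. We prove that they are finite in number for each $G$ and $n$, but we do not list them.

Section 2 collects preliminaries, and Section 3 gives a criterion for finiteness. The theorems are proved in Section 4. In Section 5 we give examples and show that the hypotheses cannot be dropped.

\section{$F$-purity and wild actions}

\subsection{Equivariant splittings}
A \textit{Frobenius splitting} of a ring $R$ of characteristic $p$ is an additive map $\varphi:R\to R$ with $\varphi(a^pb)=a\varphi(b)$ and $\varphi(1)=1$. An $F$-finite ring is \textit{$F$-pure} if it has one. About $F$-regularity we use only two standard facts. A direct summand of a regular ring is $F$-regular, and an $F$-regular ring is a direct summand of each of its finite extensions.

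\begin{lem}\label{pure}
Let a finite group $G$ act freely in codimension one on a complete normal local $k$-algebra $R$ with residue field $k$. Then $R^G$ is $F$-pure if and only if $R$ has a $G$-equivariant Frobenius splitting.
\end{lem}

\begin{proof}
An equivariant splitting restricts to $R^G$. Conversely, a splitting of $R^G$ has a unique extension to the \'etale locus of $\Spec R\to\Spec R^G$. This extension is equivariant by uniqueness, and it preserves $R$ by normality.
\end{proof}

The next observation will be used several times.

\begin{lem}\label{nocoord}
Suppose that the action of $G$ on $S$ has an isolated wild point. If $f\in S$ is fixed by an element $\sigma$ of order $p$, then $df$ vanishes at the closed point.
\end{lem}

\begin{proof}
Otherwise we may take $x_1=f-f(0)$. Then $I_\sigma$ is generated by $n-1$ elements and is not $\m$-primary.
\end{proof}

\subsection{Modules over a finite group}
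Fix a Sylow $p$-subgroup $P\subset G$ and put $q=|P|$. We abbreviate the Tate cohomology $\tH^i(P,M)$ to $\tH^i(M)$. A $\Z_pG$-module is \textit{acyclic} if $\tH^*(M)=0$. This implies $H^i(G,M)=0$ for $i>0$. A homomorphism is a \textit{stable isomorphism} if it is bijective on $\tH^*$.

We recall some standard facts; see \cite[Chapter VI]{Bro} and \cite{Ric}. Modules need not be finitely generated, and $\kappa$ stands for $k$ or $\F_p$.

\begin{itemize}
\item[(M1)] A $\kappa G$-module is acyclic if and only if it is projective, or equivalently injective. Its tensor product with any $\kappa G$-module is then acyclic. A map of $\kappa G$-modules is a stable isomorphism if and only if it is invertible modulo maps that factor through projectives.
\item[(M2)] Call a $\kappa G$-module a \textit{core} if it has no nonzero projective summand, or equivalently if the socle of $\kappa G$ kills it. This property is preserved by extension from $\F_p$ to $k$. Every module is the direct sum of a core and a projective. An endomorphism of a core that factors through a projective has image in the radical, so it is nilpotent. Hence a map out of a core is injective if it has a left inverse modulo projectives, and a stable isomorphism between cores is bijective. For a core $M$ over $\kappa P$, the group $\tH^{-1}(M)$ is the space of coinvariants.
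\item[(M3)] A module that is complete and separated for a descending filtration with acyclic quotients is acyclic. A map of torsion-free $\Z_pG$-modules is a stable isomorphism if and only if its reduction modulo $p$ is one.
\item[(M4)] For a $kP$-module $M$ with linear dual $M^*$, the cup product into $\tH^{-1}(k)=k$ identifies $\tH^i(M^*)$ with $\tH^{-1-i}(M)^*$.
\end{itemize}

\subsection{A uniform vanishing}
An \textit{equivariant module} is a finite $S$-module with a semilinear action of $G$. It is an \textit{equivariant bundle} if it is free over $S$. We write $E^\vee=\Hom_S(E,S)$, $\Omega=\Theta^\vee$ and $\omega=\bigwedge^n\Omega$.

Suppose that the action has an isolated wild point. For $f\in\m^P$, the ring $S_f$ is a Galois extension of its $P$-invariants. Therefore $\tH^*(E_f)=0$ for every equivariant module $E$. It follows that the finite $S^P$-module $\tH^i(E)$ has finite length.

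\begin{lem}\label{AR}
In this situation, for each $i$ there is an integer $c\ge0$ such that the map $\tH^i(\m^aE)\to\tH^i(\m^{a-c}E)$ is zero for all $a\ge c$.
\end{lem}

\begin{proof}
Apply the Artin--Rees lemma to the cocycles inside the Tate cochains of $E$. Since $\tH^i(E)$ has finite length, the map $\tH^i(\m^aE)\to\tH^i(E)$ is zero for $a\ge a_0$, say.

Let $\mathcal{R}=\bigoplus_{a\in\Z}\m^at^a$, where $\m^a=S$ for $a\le0$. The ring $\mathcal{R}^P$ is noetherian and $\mathcal{R}$ is finite over it. So $\bigoplus_a\tH^i(\m^aE)t^a$ is a noetherian $\mathcal{R}^P$-module. Its $t^{-1}$-power torsion submodule contains all components of degree at least $a_0$, and it is killed by $t^{-c}$ for some $c\ge a_0$.
\end{proof}

\section{Finiteness criterion}

Let $\cA$ be the automorphism group of the $k$-algebra $S$. We regard an action as a homomorphism $\rho:G\to\cA$. It is \textit{defined over} a subfield if that subfield contains the coefficients of all the series $\rho(g)x_i$. In this section we pass from a statement about formal deformations to finiteness of conjugacy classes.

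\subsection{Finite determinacy}
Let $\cA_a\subset\cA$ be the subgroup acting trivially on $S/\m^{a+1}$, and put $\Theta_a=\m^{a+1}\Theta$. For $1\le a\le b\le2a$ we have $\cA_a/\cA_b\cong\Theta_a/\Theta_b$, compatibly with conjugation.

\begin{lem}\label{determinacy}
Let $\rho$ have an isolated wild point. There is an integer $N$, depending only on the conjugacy class of $\rho$, with the following properties.
\begin{enumerate}
\item Every action congruent to $\rho$ modulo $\cA_N$ is conjugate to $\rho$.
\item If $\rho$ modulo $\cA_N$ is defined over a subfield $k_0$, then $\rho$ is conjugate to an action defined over $k_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Restriction from $G$ to $P$ is injective on cohomology. So Lemma \ref{AR} gives $c$ such that $H^i(G,\Theta_a)\to H^i(G,\Theta_{a-c})$ is zero for $i=1,2$ and $a\ge c$. Put $N=2c+1$.

Let $a\ge N$, and let $\rho':G\to\cA/\cA_{2a}$ be a homomorphism congruent to $\rho$ modulo $\cA_a$. The difference defines a class in $H^1(G,\Theta_a/\Theta_{2a})$. By the case $i=2$, its image in $H^1(G,\Theta_a/\Theta_{2a-c})$ comes from $H^1(G,\Theta_a)$. By the case $i=1$, its image in $H^1(G,\Theta_{a-c}/\Theta_{a+1})$ is zero. Since $a+1\le2(a-c)$, we conclude:
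\begin{equation}\label{step}
\text{a conjugate of $\rho$ by an element of $\cA_{a-c}$ equals $\rho'$ modulo $\cA_{a+1}$.}
\end{equation}
Iterating \eqref{step} proves (1), because the product of the conjugating elements converges.

For (2), suppose that $\rho$ modulo $\cA_a$ is defined over $k_0$. The obstruction to lifting it to $\cA/\cA_{2a}$ lies in $H^2(G,\Theta_a/\Theta_{2a})$. Both the module and the obstruction are defined over $k_0$. The obstruction vanishes over $k$, so there is a lift $\rho'$ defined over $k_0$. Now apply \eqref{step} and iterate.
\end{proof}

\subsection{Locally taut actions}
A \textit{deformation} of $\rho$ over $\Lambda=k[[t_1,\dots,t_d]]$ is an action of $G$ on the $\Lambda$-algebra $\Lambda[[x_1,\dots,x_n]]$ that reduces to $\rho$. It is \textit{trivial} if it is equivariantly isomorphic to $\Lambda\ctensor S$ over $\Lambda$.

\begin{defn}
An action is \textit{locally taut} if each of its deformations over each such $\Lambda$ becomes trivial over $\Lambda^{1/q}$.
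\end{defn}

\begin{lem}\label{descent}
A locally taut action $\rho$ with an isolated wild point is conjugate to an action defined over $\Fbar$.
\end{lem}

\begin{proof}
Let $N$ be as in Lemma \ref{determinacy}. By part (2) of that lemma, we may assume that $\rho$ is defined over a finitely generated extension $k_0$ of $\Fbar$. Choose a separating transcendence basis $s_1,\dots,s_d$ of $k_0$. By Hensel's lemma, $s_i\mapsto s_i+t_i$ extends to an $\Fbar$-algebra map $\tau:k_0\to\Lambda$ lifting the inclusion $k_0\subset k$. Applying $\tau$ to the coefficients gives a deformation $\tau\rho$ of $\rho$.

This deformation is trivial over $\Lambda^{1/q}$. A trivialization preserves the ideal $(x_1,\dots,x_n)$, since for both actions it is the radical of the fixed ideal of an element of order $p$. Hence the $N$-jets $\rho_N$ and $\tau\rho_N$ are conjugate over the fraction field of $\Lambda^{1/q}$.

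Regard $\rho_N$ as a point of the $\Fbar$-variety $(\cA/\cA_N)^{|G|}$, and let $Y$ be its Zariski closure over $\Fbar$. The elements $s_i+t_i$ are algebraically independent over $k$, so $\tau\rho_N$ lies over the generic point of $Y_k$. Thus the conjugacy class of $\rho_N$, which is locally closed, contains a nonempty open subset of $Y_k$. In particular it contains an $\Fbar$-point. Apply Lemma \ref{determinacy}(2) once more.
\end{proof}

\begin{prop}\label{criterion}
Fix $G$, $n$ and $c$. Suppose that ordinary actions are locally taut over every algebraically closed field of characteristic $p$. Then there are only finitely many conjugacy classes of ordinary actions of $G$ on $S$ with $\m^c\subset I_\sigma$ for all $\sigma$ of order $p$.
\end{prop}

\begin{proof}
Suppose that $\rho_1,\rho_2,\dots$ are pairwise non-conjugate actions of this kind, with equivariant splittings $\varphi_1,\varphi_2,\dots$. Let $K$ be an ultrapower of $k$ for a non-principal ultrafilter on the indices. It is algebraically closed. Taking ultraproducts of coefficients gives an action $\rho$ on $K[[x_1,\dots,x_n]]$.

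The inclusion $\m^c\subset I_\sigma$ can be tested modulo $\m^{c+1}$, so it holds for $\rho$. A splitting is specified by its values on the monomials $x^\alpha$ with $0\le\alpha_j<p$. Its equivariance is a system of identities, each involving finitely many coefficients and their $p$-th roots. So the $\varphi_i$ define an equivariant splitting for $\rho$, and $\rho$ is ordinary.

By Lemma \ref{descent}, $\rho$ is conjugate to an action $\rho_0$ defined over $\Fbar\subset k$. Let $N$ be given by Lemma \ref{determinacy} for $\rho_0$ over $k$. Conjugacy modulo $\cA_N$ amounts to solving a finite system of polynomial equations. By \L o\'s's theorem, infinitely many $\rho_i$ are conjugate to $\rho_0$ modulo $\cA_N$. These are then conjugate to $\rho_0$, which is a contradiction.
\end{proof}

\section{Proof of the main theorems}

In Sections 4.1--4.6 we consider an ordinary action of $G$ on $S$, with $n\ge1$ and with an equivariant splitting $\varphi$.

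\subsection{Cohomology of equivariant bundles}

\begin{lem}\label{macyclic}
The ideal $\m$ is acyclic.
\end{lem}

\begin{proof}
Because of $\varphi$, Frobenius is injective on $\tH^i(S)$, and so on its summand $\tH^i(\m)$. The $e$-th iterate of Frobenius on $\m$ factors through $\m^{p^e}$. By Lemma \ref{AR} it induces zero on $\tH^i(\m)$ for large $e$.
\end{proof}

The next proposition is the central step. It says that the cohomology of a bundle is detected on its closed fiber. The comparison of group cohomology with local cohomology in its proof goes back to Ellingsrud and Skjelbred \cite{ES}.

\begin{prop}\label{key}
Let $E$ be an equivariant bundle.
\begin{enumerate}
\item The ring $\tH^*(k)$ contains an invertible element of degree $n$.
\item The pairing $E\times E^\vee\to k$, $(e,e')\mapsto\langle e,e'\rangle(0)$, induces perfect pairings
\[\tH^i(E)\times\tH^{-1-i}(E^\vee)\to k.\]
In particular, $E$ is acyclic if and only if $E^\vee$ is.
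\item The map $E\to E/\m E$ has a left inverse modulo projectives. In particular, it is injective on $\tH^*$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a system of parameters $f_1,\dots,f_n\in\m^P$. In the exact \v{C}ech complex
\[0\to E\to\bigoplus_iE_{f_i}\to\dots\to E_{f_1\cdots f_n}\to H^n_\m(E)\to0\]
the $n$ middle terms have no Tate cohomology. This gives isomorphisms $\tH^j(H^n_\m(E))\cong\tH^{j+n}(E)$, which commute with cup products up to sign. By local duality, the residue map identifies $E$ equivariantly with $H^n_\m(E^\vee\otimes\omega)^*$. Together with (M4), we obtain a functional $\operatorname{tr}$ for which the pairings
\begin{equation}\label{duality}
\tH^i(E)\times\tH^{n-1-i}(E^\vee\otimes\omega)\longrightarrow\tH^{n-1}(\omega)\xrightarrow{\ \operatorname{tr}\ }k
\end{equation}
are perfect.

We claim that $\omega$ has a $P$-invariant generator. Write $q=p^e$. The product of the $P$-conjugates of any generator of $\omega$ is an invariant generator of $\omega^{\otimes q}$. Consider the maps of $kP$-modules
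\[\omega\longrightarrow F^e_*(\omega^{\otimes q})\cong F^e_*S\longrightarrow F^e_*k.\]
The first is $s\mapsto s^{\otimes q}$, and it is split by $\varphi^e$. The last is a stable isomorphism by Lemma \ref{macyclic}. By (M2), the core of the $kP$-module $\omega$ embeds in the one-dimensional trivial module $F^e_*k$. This core is nonzero, since $\tH^{n-1}(\omega)$ is dual to $\tH^0(S)=k$. The composite map kills $\m\omega$, so the core is spanned by an invariant element outside $\m\omega$. This proves the claim.

We may therefore replace $\omega$ by $S$ in \eqref{duality}. Since $\tH^*(S)=\tH^*(k)$, the functional $\operatorname{tr}$ is multiplication by some $z\in\tH^{-n}(k)$, by (M4). For $E=S$, perfectness of \eqref{duality} says that multiplication by $z$ is bijective on $\tH^*(k)$. So $z$ is invertible, which proves (1). Using $z$ to shift the degree of the second factor in \eqref{duality}, we obtain (2).

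By (2) and (M4), the $G$-equivariant map $E\to(E^\vee)^*$ is a stable isomorphism. It factors through $E/\m E$, and (3) follows.
\end{proof}

\begin{cor}\label{periodic}
The group $P$ is cyclic or generalized quaternion. If $n$ is odd, then $|P|=2$.
\end{cor}

\begin{proof}
The invertible class restricts to an invertible class on every subgroup. The cohomology of $(\Z/p)^2$ has unbounded dimension, so $P$ does not contain this group. This gives the first assertion \cite[VI.9]{Bro}. Classes of odd degree have square zero if $p$ is odd, and also for the group $\Z/4$. This gives the second.
\end{proof}

\subsection{Logarithmic forms}
Let $Z\subset\Omega$ be the space of closed forms and $j:Z\to\Omega$ the inclusion. Let $C:Z\to\Omega$ be the Cartier operator, which is $p^{-1}$-linear. The multiplicative group $U=1+\m$ is a torsion-free and $p$-adically complete $\Z_pG$-module. We use Cartier's exact sequences
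\[0\to S/S^p\xrightarrow{\,d\,}Z\xrightarrow{\,C\,}\Omega\to0,\qquad
0\to U/U^p\xrightarrow{\,\dlog\,}Z\xrightarrow{\,j-C\,}\Omega\to0,\]
and his formula
\begin{equation}\label{cartier}
\langle C\eta,v\rangle^p=\langle\eta,v^p\rangle-v^{p-1}\langle\eta,v\rangle\qquad(\eta\in Z,\ v\in\Theta).
\end{equation}
See \cite{Car} and \cite[\S7]{Kat}. The map $j-C$ is surjective over $S$ because it sends $b^px_i^{p-1}dx_i$ to $(b^px_i^{p-1}-b)dx_i$, and the coefficient can be prescribed by Hensel's lemma.

\begin{prop}\label{log}
The map $\dlog:(U/U^p)\otimes_{\F_p}k\to\Omega$ is a stable isomorphism.
\end{prop}

\begin{proof}
The group $S/S^p$ is the cokernel of Frobenius on $\m$, so it is acyclic. Thus $C$ is bijective on $\tH^*$, and the cores of $Z$ and $\Omega$ over $kP$ are Frobenius twists of each other. They are finite-dimensional by Proposition \ref{key}(3).

We show that $j$ is injective on $\tH^{-1}$. Let $\eta\in Z$ represent a class in the kernel. Then $\eta=\sum_{g\in P}(g-1)\eta_g$ with $\eta_g\in\Omega$. For $v\in\Theta^P$, both terms on the right of \eqref{cartier} lie in $\sum_g(g-1)S\subset\m$. Hence $\langle C\eta,v\rangle(0)=0$ for all $v\in\Theta^P$. By Proposition \ref{key}(2), the class of $C\eta$ in $\tH^{-1}(\Omega)$ is zero. So the class of $\eta$ in $\tH^{-1}(Z)$ is zero.

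By a comparison of dimensions, $j$ is bijective on $\tH^{-1}$. By (M2) and Nakayama's lemma, the induced map of cores is surjective. The cores have equal dimension, so $j$ is a stable isomorphism.

Now $j$ and $C$ are bijections $\tH^i(Z)\to\tH^i(\Omega)$ between finite-dimensional spaces, the first linear and the second $p^{-1}$-linear. By Lang's theorem, $j-C$ is surjective and its kernel is an $\F_p$-form of $\tH^i(Z)$. By the long exact sequence, this kernel is $\tH^i(U/U^p)$.
\end{proof}

\begin{prop}\label{lattice}
There is a decomposition $U=L\oplus Q$ of $\Z_pG$-modules in which $Q$ is acyclic, $L$ is a lattice and $L/pL$ is a core. The map $\dlog:L\otimes k\to\Omega/\m\Omega$ is injective.
\end{prop}

\begin{proof}
Write $U/U^p=M\oplus Q_0$ with $M$ a core and $Q_0$ projective over $\F_pG$. By Propositions \ref{log} and \ref{key}(3), the map $M\otimes k\to\Omega/\m\Omega$ has a left inverse modulo projectives. So it is injective, and $M$ is finite.

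Lift $Q_0$ to a projective $\Z_pG$-module, and let $Q$ be its $p$-adic completion. The inclusion of $Q_0$ lifts to a map $Q\to U$. This is a map of complete torsion-free modules that is injective modulo $p$, so it is split injective over $\Z_p$. Its cokernel $L$ is a lattice with $L/pL\cong M$. The extension splits over $\Z_pG$, because $\Hom(L,Q)$ is acyclic by (M1) and (M3).
\end{proof}

\subsection{Splitting off the torus}
We write $u^\lambda\in U$ for the unit corresponding to $\lambda\in L$. Let $u_1,\dots,u_r$ correspond to a basis of $L$. By Proposition \ref{lattice}, the $u_i-1$ are part of a coordinate system of $S$. They generate a $G$-stable complete subring
\[A=k[[u_1-1,\dots,u_r-1]]=k[[L]].\]
If $\sigma$ has order $p$, then $L^\sigma=0$. Indeed, a primitive vector of $L^\sigma$ would contradict Lemma \ref{nocoord}.

For any lattice with this property, the action on $k[[L]]$ is ordinary. The fixed scheme of $\sigma$ is $\Spec k[L/(\sigma-1)L]$, which is finite. An equivariant splitting sends $u^\lambda$ to $u^{\lambda/p}$ for $\lambda\in pL$ and to $0$ otherwise.

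Let $\m_A$ be the maximal ideal of $A$. Put $I=\m_AS$ and $S'=S/I$.

\begin{lem}\label{fiber}
The action on $S'$ is rigid.
\end{lem}

\begin{proof}
We may assume $S'\ne k$. The action has an isolated wild point. To construct a splitting, put $b=\prod_i(u_i-1)^{p-1}$. Then $bI\subset I^{[p]}$. Moreover $b\equiv\sum_{\lambda\in L/pL}u^\lambda$ modulo $I^{[p]}$, so $b$ is invariant modulo $I^{[p]}$. Therefore $s\mapsto\varphi(bs)$ induces an equivariant $p^{-1}$-linear map $\varphi':S'\to S'$.

We show that $\varphi'(1)$ is a unit. Its value at the closed point is $\sum_{\lambda\in L/pL}c_\lambda$, where $c_\lambda=\varphi(u^\lambda)(0)$. The number $c_\lambda$ depends only on the $P$-orbit of $\lambda$ in $L/pL$. So orbits with more than one element contribute zero. Suppose that $\lambda\notin pL$ is fixed modulo $pL$ and that $c_\lambda\ne0$. Then $u^\lambda/\varphi(u^\lambda)^p$ is a $P$-invariant unit whose differential is nonzero at the closed point. This contradicts Lemma \ref{nocoord}. Hence the sum is $c_0=1$, and $\varphi'/\varphi'(1)$ is an equivariant splitting. So the action on $S'$ is ordinary.

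Put $U_A=1+\m_A$. The map $L\otimes k\to\Omega_A=L\otimes A$ is a stable isomorphism by Lemma \ref{macyclic} for $A$. By Proposition \ref{log} for $A$ and (M3), so is $L\to U_A$. Since $L\to U$ is also a stable isomorphism, $U/U_A$ is acyclic.

The group $U/U_A$ maps onto the group $U'$ of principal units of $S'$, with kernel $(1+I)/U_A$. This kernel has a complete filtration with quotients
\[(\m_A^a/\m_A^{a+1})\otimes(S'/k)\qquad(a\ge1),\]
which are acyclic by Lemma \ref{macyclic} for $S'$. Hence $U'$ is acyclic. By Proposition \ref{log}, $\Omega_{S'}$ is acyclic. By Proposition \ref{key}(2), so is $\Theta_{S'}$.
\end{proof}

\begin{prop}\label{product}
There is an equivariant isomorphism $S\cong k[[L]]\ctensor S'$.
\end{prop}

\begin{proof}
The obstruction to lifting an equivariant algebra map $S'\to S/I^a$ to $S/I^{a+1}$ lies in $H^1(G,\Theta_{S'}\otimes\m_A^a/\m_A^{a+1})=0$. So $S\to S'$ has an equivariant section. The resulting map $A\ctensor S'\to S$ is bijective on cotangent spaces, and hence is an isomorphism.
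\end{proof}

\subsection{Deformations and lifting}

\begin{prop}\label{taut}
An ordinary action is locally taut, and it lifts to an action on $\widetilde S=W[[x_1,\dots,x_n]]$.
\end{prop}

\begin{proof}
Let $\mathcal{S}$ be a deformation over $\Lambda$, and let $\n$ be the maximal ideal of $\Lambda$. Let $\mathcal{U}$ and $U_\Lambda$ be the groups of principal units of $\mathcal{S}$ and $\Lambda$. The kernel of $\mathcal{U}/U_\Lambda\to U$ has a complete filtration with projective quotients $(\n^a/\n^{a+1})\otimes(S/k)$. So $L\to U$ lifts equivariantly to $\mathcal{U}/U_\Lambda$.

The obstruction to lifting it further to $\mathcal{U}$ lies in $H^1(G,\Hom(L,U_\Lambda))$, and this group is killed by $q$. The $q$-th power map identifies $U_{\Lambda^{1/q}}$ with $U_\Lambda$, and under this identification the inclusion $U_\Lambda\subset U_{\Lambda^{1/q}}$ becomes multiplication by $q$. So the obstruction vanishes once $\Lambda$ is replaced by $\Lambda^{1/q}$. After this replacement we have an equivariant lift $A\to\mathcal{S}$ of $A\to S$.

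The module $\Theta_{S'}\otimes_{S'}S=\Theta_{S'}\ctensor A$ is acyclic by (M3). So $S'\to S$ lifts equivariantly to $\mathcal{S}$, one power of $\n$ at a time. The two lifts together give an isomorphism $\Lambda\ctensor A\ctensor S'\to\mathcal{S}$.

For the second assertion, the action on $k[[L]]$ lifts to $W[[L]]$. The action on $S'$ lifts because the successive obstructions lie in $H^2(G,\Theta_{S'})=0$.
\end{proof}

\subsection{Fixed points in characteristic zero}
We now use the lift to obtain numerical bounds. The argument is a local version of the Lefschetz fixed point formula, with the Herbrand quotient in place of the trace.

\begin{prop}\label{bounds}
Let $\sigma\in G$ have order $p$.
\begin{enumerate}
\item $\length S/I_\sigma\le2^n$. In particular $\m^{2^n}\subset I_\sigma$.
\item If $G$ has an element of order $p^a>1$, then $p^{a-1}(p-1)\le n2^n$.
\item $\sum_{i=0}^{p-1}\sigma^iw\in I_\sigma\Theta$ for every $w\in\Theta$.
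\item If $p\le3$, the action is not rigid.
\end{enumerate}
\end{prop}

\begin{proof}
Put $H=\langle\sigma\rangle$, $K=W[1/p]$ and $\ell=\length S/I_\sigma$. The action of $H$ is ordinary too. Let $Y\subset\Spec\widetilde S$ be the fixed scheme of $\sigma$. It is defined by $n$ equations and has a finite closed fiber, so it is finite and flat of degree $\ell$ over $W$. At each point of $Y_K$ the action of $H$ is formally linearizable. Hence $Y_K$ is reduced, and $\sigma$ does not have the eigenvalue $1$ on the tangent space at any of its points.

Let $\widetilde\Theta$ and $\widetilde\Omega^i$ be the modules of vector fields and of $i$-forms of $\widetilde S$ over $W$. The endomorphism $\sum_i\sigma^i$ of $\widetilde\Theta|_Y$ vanishes on $Y_K$, and therefore on $Y$. This proves (3).

For a finite $H$-equivariant $\widetilde S$-module $E$, the groups $\tH^i(H,E)$ are killed by $p$ and supported on the image of $Y$. So they have finite length, and we put
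\[h(E)=\length\tH^0(H,E)-\length\tH^1(H,E).\]
This function is additive in exact sequences. It vanishes on modules of finite length and on the modules $E\otimes W[H]$. Since $\widetilde S/W$ is acyclic by Lemma \ref{macyclic} and (M3), we have $h(\widetilde S)=1$.

\textit{Claim: if $E$ vanishes at the points of $Y_K$, then $h(E)=0$.}
We use induction on the dimension of the support, which we may assume to be positive. The generic points of the support lie outside $Y$, so $H$ acts freely on the semilocalization of $\widetilde S$ at these points. By Galois descent, $\widetilde S\otimes W[H]$ has an invariant basis there. Clearing denominators gives an equivariant map $\widetilde S^{\oplus p}\to\widetilde S\otimes W[H]$ that is bijective at these points. After tensoring with $E$, its kernel and cokernel have smaller support than $E$. So $p\,h(E)=h(E\otimes W[H])=0$, which proves the claim.

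Consequently, two modules have the same $h$ if some equivariant map between them is bijective at the points of $Y_K$. Such maps are easy to produce, since taking invariants is exact after inverting $p$.

To prove (1), choose an invariant $v\in\widetilde\Theta$ that agrees to first order with a nonzero multiple of the Euler vector field at each point of $Y_K$. Consider the Koszul complex $\widetilde\Omega^\bullet$ given by contraction with $v$. Its higher homology vanishes at the points of $Y_K$. Its zeroth homology maps to $\mathcal{O}_Y$, bijectively at those points. Therefore
\[\ell=h(\mathcal{O}_Y)=\sum_i(-1)^ih(\widetilde\Omega^i).\]
Since $p$ kills the Tate cohomology of $H$, reduction modulo $p$ gives
\[|h(\widetilde\Omega^i)|\le\length\tH^0(H,\widetilde\Omega^i)+\length\tH^1(H,\widetilde\Omega^i)=\dim\tH^0(H,\Omega^i).\]
By Proposition \ref{key}(3) for $H$, this is at most $\binom ni$. Summing over $i$ proves (1).

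For (2), let $g$ have order $p^a$ and take $\sigma=g^{p^{a-1}}$. The fixed scheme of $g$ is defined by $n$ equations and lies in $Y$. So it contains a point $y\in Y_K$, whose degree over $K$ is at most $2^n$. On the tangent space at $y$, the element $g$ has order $p^a$. This space has dimension at most $n2^n$ over $K$, and the $p^a$-th cyclotomic polynomial is irreducible over $K$. This proves (2).

For (4), let $J\subset W[H]$ be the augmentation ideal, so that $h(\widetilde S\otimes J)=-1$. Put $E=\widetilde\Theta$ if $p=2$ and $E=\widetilde\Theta\oplus\widetilde\Omega^1$ if $p=3$. On the fiber of $E$ at a point of $Y_K$, the eigenvalues of $\sigma$ are the primitive $p$-th roots of unity, each with multiplicity $n$. So there is an equivariant map $(\widetilde S\otimes J)^{\oplus n}\to E$ that is bijective at the points of $Y_K$. Thus $h(E)=-n\ne0$. For a rigid action, (M3) would give $h(E)=0$.
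\end{proof}

\subsection{The order of the group}
We use the theorem of Brauer and Feit \cite{BF}: a finite subgroup of $\GL_d(k)$ has an abelian normal subgroup whose index is bounded in terms of $d$, $p$ and the order of a Sylow $p$-subgroup.

\begin{prop}\label{order}
If the action is faithful, then $|G|$ is bounded in terms of $n$.
\end{prop}

\begin{proof}
By Corollary \ref{periodic} and Proposition \ref{bounds}(2), both $p$ and $q$ are bounded. Put $c=2^n$. Elements of order prime to $p$ are linearizable, and $\m^c\subset I_\sigma$ for every $\sigma$ of order $p$. So $G$ acts faithfully on $S/\m^{c+1}$. By the theorem of Brauer and Feit, $G$ has an abelian normal subgroup $B$ of bounded index, and we may take its order prime to $p$. Choose the coordinates $x_i$ to be eigenvectors of $B$, and fix $\sigma$ of order $p$.

If $\sigma$ moved the character of some $x_i$, then $\sum_j\sigma^jx_i$ would be nonzero in $\m/\m^2$. This is impossible by Lemma \ref{nocoord}. These characters generate the dual group of $B$, so $\sigma$ centralizes $B$.

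Thus $B$ lies in the group $D$ of diagonal substitutions that commute with $\sigma$ modulo $\m^{c+1}$. The subgroup $D\subset(k^*)^n$ is defined by the equations $t^\alpha=t_j$, one for each monomial $x^\alpha$ of degree at most $c$ occurring in $\sigma x_j$. For given $n$ there are finitely many such systems. It therefore suffices to show that $D$ is finite.

If it is not, there is a nonzero vector $(w_1,\dots,w_n)\in\Z^n$ with $\sum_i\alpha_iw_i=w_j$ for all these monomials. We may assume $w:=\max_iw_i>0$. Let $V$ be the linear subspace on which all $x_i$ with $w_i<w$ vanish. A monomial in the remaining variables has weight $|\alpha|w$. So it can occur in $\sigma x_j$ in degree at most $c$ only if $|\alpha|=1$ and $w_j=w$. Hence, modulo $\m^{c+1}$, the automorphism $\sigma$ maps $V$ linearly to itself. This linear map is unipotent, so it fixes a line pointwise. On that line, all elements of $I_\sigma$ vanish to order at least $c+1$. This contradicts $\m^c\subset I_\sigma$.
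\end{proof}

\subsection{Non-reduced group schemes}

\begin{prop}\label{schemes}
If an isolated quotient singularity $\Spec S^{\cG}$ is $F$-pure, then $\cG$ is linearly reductive or constant.
\end{prop}

\begin{proof}
Write $\cG=\cG^\circ\rtimes G$ with $\cG^\circ$ connected and $G$ constant, and assume $\cG^\circ\ne1$. By Lemma \ref{pure}, the ring $R=S^{\cG^\circ}$ has a $G$-equivariant splitting $\varphi$. Since $S\subset R^{1/p^e}$ for some $e$, the inclusion $R\to S$ splits.

Let $\int$ be a nonzero invariant integral on $\cG^\circ$, and let $T:S\to R$ be the coaction followed by $\int$. This map generates $\Hom_R(S,R)$ over $S$. That holds for every torsor (see \cite{CR}), hence on the punctured spectrum, and then everywhere by reflexivity. So $T$ is surjective. As $\cG^\circ$ fixes the closed point, $T(\m)\subset\m$. Hence $\int1=T(1)\ne0$. This means that $\cG^\circ$ is linearly reductive, so it is diagonalizable by Nagata's theorem.

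Thus $S=\bigoplus_{j\in D}S_j$ is graded by a nonzero finite abelian $p$-group $D$, with $S_0=R$. Take homogeneous coordinates. The action is free on each punctured coordinate axis, so the degree of each $x_i$ generates $D$. In particular $D$ is cyclic.

On the punctured spectrum the $S_j$ are line bundles with $S_j^{\otimes p}=S_{pj}$. By reflexivity, there are maps $\varphi_j:S_{pj}\to S_j$ determined by $\varphi_j(as^p)=\varphi(a)s$ for $a\in\operatorname{Frac}R$ and $s\in S_j$. Extend each $\varphi_j$ by zero to the other components. Their sum $\psi:S\to S$ is $p^{-1}$-linear and $G$-equivariant, and $\psi(1)\in1+\m$. So $\psi/\psi(1)$ is an equivariant splitting of $S$.

Suppose that $\sigma\in G$ has order $p$. Then the action of $\langle\sigma\rangle$ is ordinary. Since $\sigma$ acts trivially on $D/pD=\F_p$, it fixes the derivation $v$ that is multiplication by $j$ on $S_j$. We have $v=\sum_iw_ix_i\,\partial/\partial x_i$ with all $w_i\ne0$. As $v\in\m\Theta$, Proposition \ref{key}(3) shows that $v$ is a trace. Then $v\in I_\sigma\Theta$ by Proposition \ref{bounds}(3), so $I_\sigma=\m$. This is impossible, because $\sigma$ is unipotent on $\m/\m^2$. Hence $|G|$ is prime to $p$, and $\cG$ is linearly reductive.
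\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{structure}]
We saw in Section 4.3 that the action on $k[[L]]$ is ordinary, and a product of ordinary actions is ordinary. The converse is Lemma \ref{fiber} and Proposition \ref{product}.

For uniqueness, let $S\cong k[[L_1]]\ctensor S_1'$ be any decomposition as in the theorem. Then $\Omega$ is the direct sum of $L_1\otimes S$ and an acyclic module. So $L_1\to U$ is a stable isomorphism by Proposition \ref{log}. The module $L_1/pL_1$ is a core. Indeed, a nonzero projective summand would lift to a projective summand of $L_1$, and this would contain nonzero $\sigma$-invariants. By (M2), the composite $L_1\to U\to L$ is bijective modulo $p$, and hence bijective.

The last two assertions follow from Proposition \ref{bounds}(4), applied to $S'$, and from Corollary \ref{periodic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
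Let $X=\Spec S^{\cG}$ be $F$-pure and not $F$-regular. Then $\cG$ is not linearly reductive. By Proposition \ref{schemes}, it is a constant group $G$ of order divisible by $p$. The action is ordinary by Lemma \ref{pure}. Now Corollary \ref{periodic} and Proposition \ref{order} give (1), and Proposition \ref{bounds}(2) gives the bound on $p$. So only finitely many groups occur. Each has finitely many ordinary actions up to conjugacy, by Propositions \ref{criterion}, \ref{taut} and \ref{bounds}(1).

By Lemma \ref{descent}, $X$ is defined over $\Fbar$. Since $\widetilde S/W$ is acyclic and $H^1(G,W)=0$, we have $H^1(G,\widetilde S)=0$. Hence $\widetilde S^G$ is a flat lift of $S^G$. This proves (2).

For (3), let $\mathcal{R}$ be a flat complete local $k[[t]]$-algebra with $\mathcal{R}/t=S^G$. Let $V$ be the punctured spectrum of $S$. It is an \'etale $G$-cover of the punctured spectrum of $S^G$, so it extends uniquely to a cover $V_a$ of the punctured spectrum of $\mathcal{R}/t^a$. Since $n\ge3$, we have $H^1(V,\mathcal{O}_V)=0$. So the rings $\Gamma(V_a,\mathcal{O})$ are compatible flat deformations of $S$, and their limit $\mathcal{S}$ is a deformation of the action. We have $\mathcal{S}^G=\mathcal{R}$, because $\mathcal{R}/t^a$ has depth at least two. Invariants commute with flat base change, so Proposition \ref{taut} finishes the proof.
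\end{proof}

\begin{proof}[Proof of Corollary \ref{classification}]
By Theorem \ref{structure}, each singularity in question is $\Spec k[[L]]^G$ for a lattice $L$ of rank $n$. The action on $k[[L]]$ is free outside the closed point if and only if $L^g=0$ for all $g\ne1$.

Conversely, such a quotient is $F$-pure by Lemma \ref{pure}. If $p$ divides $|G|$, it is not $F$-regular, since the trace generates $\Hom_{S^G}(S,S^G)$ and is not surjective. By purity of the branch locus, the punctured spectrum of $S$ is the universal cover of that of $S^G$. So the singularity determines the subgroup $G\subset\cA$ up to conjugacy, and this determines $L$.
\end{proof}

\subsection{Remarks on the proof}
In Sections 4.1--4.6, elements of order prime to $p$ may have fixed loci of positive dimension. We have therefore proved more generally that, for each $n\ge1$, only finitely many conjugacy classes of finite subgroups of $\cA$ act ordinarily.

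In dimension one, projectivity of $\m$ is a familiar feature of weakly ramified actions \cite{Koc}. Our argument also needs the invariant volume form found in Proposition \ref{key}. It is this form that lets local duality be evaluated on the closed fiber.

\section{Discussions on examples and hypotheses}

\subsection{Dimensions two and three}
By \cite{Art2}, \cite{Tan} and \cite{LMM2}, the rational double points among the singularities of Theorem \ref{main} are the following.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}\hline
$p$&2&2&2&2&3&3&3&5\\ \hline
Type&$D_4^1$&$E_6^1$&$E_7^3$&$E_8^4$&$E_6^1$&$E_7^1$&$E_8^2$&$E_8^1$\\ \hline
$|G|$&2&6&4&12&3&6&24&5\\ \hline
\end{tabular}
\end{center}
By Corollary \ref{classification}, the first seven are quotients of $\widehat{\mathbb{G}}_m^2$. The last one comes from a rigid action, since $\GL_2(\Z_5)$ has no element of order $5$.

In dimension three there are exactly two such singularities, both in characteristic $2$. Indeed, $|P|=2$ by Corollary \ref{periodic}, and the only possible involution is $-1$. So $G=\{\pm1\}\times G_1$, where $G_1$ has odd order and embeds in $\GL_3(\F_2)$. An element of order $3$ in $\GL_3(\Z_2)$ has the eigenvalue $1$. Hence $|G_1|$ is $1$ or $7$. The two singularities are the quotients of $\widehat{\mathbb{G}}_m^3$ by $\{\pm1\}$ and by the group of $14$-th roots of unity acting on $L=\Z_2[\zeta_7]$.

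\subsection{Rigid factors for $p\ge5$}
Let $2\le r<p/2$, and let $\sigma$ act on the Grassmannian $\mathrm{Gr}(r,p)$ by permuting the coordinates of $k^p$ cyclically. Since $k^p$ is a single Jordan block, there is exactly one fixed point.

By \cite[Theorem 5.14]{KLS}, the Grassmannian has a Frobenius splitting compatible with all positroid varieties. These include the $p$ divisors defined by the cyclically consecutive Pl\"ucker coordinates, whose sum $\Delta$ is anticanonical. The splitting corresponds to a section of $\omega^{1-p}$ vanishing along $(p-1)\Delta$, and this condition determines it. So it commutes with $\sigma$, and the action on the completed local ring at the fixed point is ordinary.

The tangent space there is the space of linear maps from a Jordan block of size $r$ to one of size $p-r$. It has dimension $r(p-r)$ and consists of $r$ Jordan blocks. For a lattice with $L^\sigma=0$, all blocks of $L/pL$ have size $p-1$. Hence the rigid factor is nontrivial, and the condition $p\le3$ in Theorem \ref{structure} is optimal.

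\subsection{Necessity of the hypotheses}
Without $F$-purity, finiteness fails for every $p$ and $n$. Let $\Z/p$ act diagonally on a product of $n$ formal discs, faithfully on each. The length of $S/I_\sigma$ is an invariant of the quotient singularity, and it becomes arbitrarily large as the ramification of the factors grows.

Without an isolated wild point, $F$-pure quotient singularities have moduli. Let $p=2$, and let $a(y_1,y_2,y_3)$ define a smooth ordinary plane cubic, so that the coefficient of $y_1y_2y_3$ is nonzero. Let $\sigma$ act on $k[[s_1,s_2,y_1,\dots,y_4]]$ by
\[s_1\mapsto s_1+a,\qquad s_2\mapsto s_2+y_4,\qquad y_i\mapsto y_i.\]
This action is free in codimension one. The invariants $z_1=s_1^2+as_1$, $z_2=s_2^2+y_4s_2$ and $z=y_4s_1+as_2$ satisfy
\[z^2+ay_4z+y_4^2z_1+a^2z_2=0.\]
This hypersurface is normal, so it is the quotient. It is $F$-pure by Fedder's criterion \cite{Fed}, because its equation contains the monomial $y_1y_2y_3y_4z$. The fixed scheme of $\sigma$ is the product of a plane and the cone over the cubic. So the singularity determines the $j$-invariant of the cubic, and we obtain infinitely many $F$-pure quotient singularities of dimension six with group $\Z/2$.

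\begin{thebibliography}{LMM2}

\bibitem[Art1]{Art1} M. Artin, \textit{Wildly ramified $\mathbb{Z}/2$ actions in dimension two}, Proc. Amer. Math. Soc. \textbf{52} (1975), 60--64.

\bibitem[Art2]{Art2} M. Artin, \textit{Coverings of the rational double points in characteristic $p$}, in: Complex Analysis and Algebraic Geometry, Iwanami Shoten, Tokyo, 1977, 11--22.

\bibitem[BF]{BF} R. Brauer and W. Feit, \textit{An analogue of Jordan's theorem in characteristic $p$}, Ann. of Math. \textbf{84} (1966), 119--131.

\bibitem[Bro]{Bro} K. S. Brown, \textit{Cohomology of Groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[Car]{Car} P. Cartier, \textit{Questions de rationalit\'e des diviseurs en g\'eom\'etrie alg\'ebrique}, Bull. Soc. Math. France \textbf{86} (1958), 177--251.

\bibitem[CR]{CR} J. Carvajal-Rojas, \textit{Finite torsors over strongly $F$-regular singularities}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022).

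\bibitem[ES]{ES} G. Ellingsrud and T. Skjelbred, \textit{Profondeur d'anneaux d'invariants en caract\'eristique $p$}, Compositio Math. \textbf{41} (1980), 233--244.

\bibitem[Fed]{Fed} R. Fedder, \textit{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983), 461--480.

\bibitem[Har]{Har} N. Hara, \textit{Classification of two-dimensional $F$-regular and $F$-pure singularities}, Adv. Math. \textbf{133} (1998), 33--53.

\bibitem[Kat]{Kat} N. M. Katz, \textit{Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}, Invent. Math. \textbf{18} (1972), 1--118.

\bibitem[KLS]{KLS} A. Knutson, T. Lam and D. Speyer, \textit{Positroid varieties: juggling and geometry}, Compos. Math. \textbf{149} (2013), 1710--1752; arXiv:1111.3660.

\bibitem[K\"oc]{Koc} B. K\"ock, \textit{Galois structure of Zariski cohomology for weakly ramified covers of curves}, Amer. J. Math. \textbf{126} (2004), 1085--1107.

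\bibitem[Lau]{Lau} H. B. Laufer, \textit{Taut two-dimensional singularities}, Math. Ann. \textbf{205} (1973), 131--164.

\bibitem[LMM1]{LMM1} C. Liedtke, G. Martin and Y. Matsumoto, \textit{Linearly reductive quotient singularities}, arXiv:2102.01067.

\bibitem[LMM2]{LMM2} C. Liedtke, G. Martin and Y. Matsumoto, \textit{Torsors over the rational double points in characteristic $p$}, arXiv:2110.03650.

\bibitem[LS]{LS} D. Lorenzini and S. Schr\"oer, \textit{Moderately ramified actions in positive characteristic}, arXiv:1904.08371.

\bibitem[Ric]{Ric} J. Rickard, \textit{Idempotent modules in the stable category}, J. London Math. Soc. \textbf{56} (1997), 149--170.

\bibitem[Schi]{Schi} B. Schilson, \textit{Wild singularities of Kummer varieties}, arXiv:1906.04665.

\bibitem[Schl]{Sch} M. Schlessinger, \textit{Rigidity of quotient singularities}, Invent. Math. \textbf{14} (1971), 17--26.

\bibitem[Tan]{Tan} Y. Tanaka, \textit{On tautness of two-dimensional $F$-regular and $F$-pure rational singularities}, arXiv:1502.07236.

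\end{thebibliography}

\end{document}
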